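\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[PL homeomorphisms of noncompact 2-manifolds]{A short proof of Yagasaki's theorem on the groups of PL homeomorphisms of noncompact 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{problem}{Problem}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}

\begin{document}

\begin{abstract}
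Let $M$ be a noncompact connected PL 2-manifold. Yagasaki proved that the identity components of the groups of all homeomorphisms, of PL homeomorphisms and of compactly supported PL homeomorphisms of $M$ form an $(s^\infty,\sigma^\infty,\sigma^\infty_f)$-manifold, and he found its topological type. We give a short proof of this theorem, including its relative form. The homotopy absorption property is obtained from one formula valid in any topological group, with no case distinction. The required closed embedding into the model is obtained by restricting homeomorphisms to the triangles of $M$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the position of the PL homeomorphisms in the homeomorphism group of a noncompact 2-manifold. Its aim is to simplify the proof of the main theorem of Yagasaki's paper \cite{Ya4}.

Let $M$ be a PL 2-manifold, possibly with boundary, and let $X\subset M$. We write $\cH_X(M)$ for the group of homeomorphisms of $M$ that fix $X$ pointwise, with the compact-open topology. Its PL elements form a subgroup $\cH^{\rm PL}_X(M)$, and those which also have compact support form a subgroup $\cH^{\rm PL,c}_X(M)$. A subscript $0$ indicates the connected component of the identity. The model spaces $s$, $\sigma$, $\sigma^\infty_f$ are recalled in Section 2.

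Geoghegan and Haver \cite{GH} showed that for compact $M$ the homeomorphisms and the PL homeomorphisms form an $(s,\sigma)$-manifold. For noncompact connected $M$ and a compact subpolyhedron $X$, Yagasaki \cite{Ya3} showed that $\cH_X(M)_0$ is an ANR, and that its homotopy type depends only on which of two cases occurs:
\begin{itemize}
\item[(I)] $(M,X)$ is homeomorphic to one of $(\R^2,\emptyset)$, $(\R^2,{\rm pt})$, $(\Sph^1\times\R,\emptyset)$, $(\Sph^1\times[0,1),\emptyset)$, $(\mathbb P^2\setminus{\rm pt},\emptyset)$;
\item[(II)] $(M,X)$ is any other pair.
\end{itemize}
Starting from these results he proved the following \cite[Theorem 1.1]{Ya4}.

\begin{theorem}\label{main}
Let $X$ be a compact subpolyhedron of a noncompact connected PL 2-manifold $M$. Then the triple
\[ \big(\cH_X(M)_0,\ \cH^{\rm PL}_X(M)_0,\ \cH^{\rm PL,c}_X(M)_0\big) \]
is an $(s^\infty,\sigma^\infty,\sigma^\infty_f)$-manifold. Its topological type is $(s^\infty,\sigma^\infty,\sigma^\infty_f)\times\Sph^1$ in case {\rm (I)} and $(s^\infty,\sigma^\infty,\sigma^\infty_f)$ in case {\rm (II)}.
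\end{theorem}

As in \cite{Ya4}, we take the results just mentioned as known and apply the general characterization of manifold tuples from \cite{Ya1}. Three properties then have to be proved. The simplification lies in their proofs, which use no lemma of \cite{Ya4}.

\emph{Homotopy absorption.} In \cite[\S3]{Ya4} a deformation of the whole group is assembled from global sections of restriction bundles. This needs a special exhaustion of $M$, contractibility of the fibers, three inductive constructions, and a separate argument for case (I). The later version for transformation groups \cite[\S3]{Ya5} also rests on contractible fibers. We use none of this. We show that a \emph{subgroup} is homotopy dense as soon as null-homotopies of cubes can be approximated in it (Lemma \ref{group}). One application of isotopy extension then reduces the approximation to the compact case. We know of no reference for Lemma \ref{group}, although it is elementary.

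\emph{Class property.} The original proof determines the Borel class and the $\sigma$-compactness properties of the subgroups, and then invokes an embedding theorem for abstract tuples with these properties. We observe that restriction to the triangles of $M$ is already an embedding of the required kind.

\emph{Stability.} Here we follow the splitting of Geoghegan \cite{Ge1} and Sakai and Wong \cite{SW}, in the product form given to it in \cite[\S4.2]{Ya4}. Our only change is to replace Morse's $\mu$-length of arcs by an integral whose relevant properties are immediate.

Section 2 states the results we quote and deduces Theorem \ref{main} from the three properties. Section 3 proves the first of them, Section 4 proves the other two, and Section 5 contains a problem. All spaces are separable and metrizable, and all maps are continuous. We put $I=[0,1]$, and we give the space $\cC(Y,Z)$ of maps $Y\to Z$ the compact-open topology.

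\section{Characterization of infinite-dimensional manifolds}

\subsection{Basic facts on infinite-dimensional manifolds}

Let $s=\R^{\N}$, and let $\sigma\subset s$ consist of the sequences with finitely many nonzero terms. We view the countable power $s^\infty$ as the space of arrays $(t_{k,i})_{k,i\in\N}$, with rows indexed by $k$. An array lies in $\sigma^\infty$ if each row has finitely many nonzero entries, and in $\sigma^\infty_f$ if the whole array does. Put
\[ \bE=(s^\infty,\sigma^\infty,\sigma^\infty_f). \]
Products of tuples are formed member by member. Interleaving rows, and shifting the first row, give homeomorphisms
\begin{equation}\label{EE}
\bE\times\bE\cong\bE,\qquad \bE\times\R\cong\bE .
\end{equation}

A subset $A$ of a space $Y$ is \emph{homotopy dense} if there is a homotopy $\varphi_t:Y\to Y$ with $\varphi_0={\rm id}$ and $\varphi_t(Y)\subset A$ for $t>0$. We call $\varphi_t$ an absorbing homotopy.

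Let $\bS=(s,S_1,\dots,S_l)$, where $S_1\supset\dots\supset S_l$ are linear subspaces of $s$. An \emph{$\bS$-manifold} is a tuple which is locally homeomorphic to $\bS$. Assume the following.
\begin{itemize}
\item[(a)] $S_1$ is a countable union of $Z$-sets of $S_1$, and $S_l$ is homotopy dense in $s$.
\item[(b)] There are disjoint infinite sets $A_n\subset\{n+1,n+2,\dots\}$, $n\ge1$, such that each $S_i$ is the product of its projections to $\R^{A_n}$ and $\R^{\N\setminus A_n}$, and the projection of $\bS$ to $\R^{A_n}$ is homeomorphic to $\bS$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.9, Corollary 2.10]{Ya1}}]\label{char}
Under these assumptions, a tuple $\mathbf Y=(Y,Y_1,\dots,Y_l)$ is an $\bS$-manifold if and only if
\begin{itemize}
\item[(i)] $Y$ is a completely metrizable ANR;
\item[(ii)] {\rm (homotopy absorption)} $Y_l$ is homotopy dense in $Y$;
\item[(iii)] {\rm (class property)} some closed embedding $h:Y\to s$ satisfies $h^{-1}(S_i)=Y_i$ for all $i$;
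\item[(iv)] {\rm (stability)} $\mathbf Y\times\bS\cong\mathbf Y$.
\end{itemize}
Two $\bS$-manifolds are homeomorphic if and only if their first members are homotopy equivalent.
\end{theorem}

The pair $(s,\sigma)$ satisfies (a) and (b), since $\sigma$ is homotopy dense in $s$ and is the union of its $Z$-sets $\R^n$. The triple $\bE$ satisfies them too, once an enumeration of $\N\times\N$ is used to identify $s^\infty$ with $s$. Indeed, $\sigma^\infty_f$ then becomes $\sigma$, and $\sigma^\infty$ is the union of its $Z$-sets $\R^n\times\sigma\times\sigma\times\cdots$. For the $A_n$ take disjoint unions of infinitely many rows, the $n$th union avoiding the first $n$ coordinates.

We need two more classical results. In the second, $\cC^{\rm PL}$ denotes the subspace of PL maps.

\begin{proposition}[Toru\'nczyk {\cite[\S2]{To}}]\label{tor}
A subset $A$ of an ANR $Y$ is homotopy dense if and only if the inclusion $U\cap A\subset U$ is a weak homotopy equivalence for every open set $U\subset Y$.
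\end{proposition}

\begin{proposition}[Geoghegan \cite{Ge2}; see also \cite{Sa}]\label{geo}
For a triangle $T$ and $r\ge1$, the pair $(\cC(T,\R^r),\cC^{\rm PL}(T,\R^r))$ is an $(s,\sigma)$-manifold.
\end{proposition}

Since $\cC(T,\R^r)$ is contractible, this pair is homeomorphic to $(s,\sigma)$ by Theorem \ref{char}.

\subsection{Proof of Theorem \ref{main}}

From now on $M$ and $X$ are as in Theorem \ref{main}. We work with the three groups
\[ \cG=\cH_X(M)_0,\qquad \cP=\cG\cap\cH^{\rm PL}_X(M),\qquad \cK=\cG\cap\cH^{\rm PL,c}_X(M). \]
Let $C\supset X$ be a compact subpolyhedron of $M$, and let $U$ be an open neighborhood of $C$. Consider the embeddings $C\to U$ which fix $X$ and send $C\cap\partial M$ into $\partial M$ and $C\setminus\partial M$ into $M\setminus\partial M$. We denote by $\cE_X(C,U)_0$ the component of the inclusion in this subspace of $\cC(C,U)$.

The next proposition lists everything that we quote about 2-manifolds. All three statements are also taken as known in \cite{Ya4}.

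\begin{proposition}\label{surf}\mbox{}
\begin{itemize}
\item[(1)] {\rm (\cite[Theorem 1.1, Corollary 1.1]{Ya3})} The group $\cG$ is an ANR. It is homotopy equivalent to $\Sph^1$ in case {\rm (I)} and contractible in case {\rm (II)}.
\item[(2)] {\rm (\cite[Corollary 1.1]{Ya2})} Restriction to $C$ is a fiber bundle $\cH_{X\cup(M\setminus U)}(M)_0\to\cE_X(C,U)_0$.
\item[(3)] {\rm (\cite{GH}; for the relative form see \cite[\S4]{Ya2} or \cite[\S6.2]{BMSY})} If $Y$ is a subpolyhedron of a compact PL 2-manifold $N$, then $\cH^{\rm PL}_Y(N)$ is homotopy dense in $\cH_Y(N)$.
\end{itemize}
\end{proposition}

From (2) we use only homotopy lifting for cubes. This is the isotopy extension theorem with parameters; compare \cite{EK}.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{absorb}, \ref{class} and \ref{stable} below show that $(\cG,\cP,\cK)$ satisfies conditions (ii), (iii) and (iv) of Theorem \ref{char} for the model $\bE$. By (iii) the space $\cG$ is completely metrizable, so (i) follows from Proposition \ref{surf}(1). Hence $(\cG,\cP,\cK)$ is an $\bE$-manifold. By \eqref{EE}, so is $\bE\times\Sph^1$. Proposition \ref{surf}(1) and the last assertion of Theorem \ref{char} now give
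\[ (\cG,\cP,\cK)\cong\bE\times\Sph^1\ \text{ in case (I)},\qquad (\cG,\cP,\cK)\cong\bE\ \text{ in case (II)}. \]
In particular $\cP$ and $\cK$ are connected. They contain $\cH^{\rm PL}_X(M)_0$ and $\cH^{\rm PL,c}_X(M)_0$ respectively, and therefore coincide with these components.
\end{proof}

\section{Homotopy absorption property}

In this section we prove condition (ii).

\begin{proposition}\label{absorb}
The subgroup $\cK$ is homotopy dense in $\cG$.
\end{proposition}

The proof rests on a lemma about topological groups. Maps into a group $G$ are multiplied pointwise. For compact $Z$ this makes $\cC(Z,G)$ a topological group, in which convergence means uniform convergence.

\begin{lemma}\label{group}
Let $G$ be a topological group which is a connected ANR, and let $A$ be a subgroup. Suppose that, for every $n\ge0$, each map $f:I^n\times I\to G$ with $f(I^n\times\{0\})=\{1\}$ is a limit of maps $I^n\times I\to A$. Then $A$ is homotopy dense in $G$.
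\end{lemma}

\begin{proof}
Let $U\subset G$ be open, and let $g:(I^n,\partial I^n)\to(U,U\cap A)$ be a map, $n\ge0$. Since $G$ is path connected, there is a homotopy $f_t:I^n\to G$ from the constant map $f_0=1$ to $f_1=g$. By hypothesis there are homotopies $f^k_t:I^n\to A$, $k\ge1$, which converge to $f_t$ in $\cC(I^n\times I,G)$. After replacing $f^k_t$ by $f^k_t\,(f^k_0)^{-1}$ we may assume that $f^k_0=1$. Define
\begin{equation}\label{key}
g_{k+t}=f^k_1\,(f^k_t)^{-1}\,f^{k+1}_t\qquad(k\ge1,\ t\in I).
\end{equation}
The right side equals $f^k_1$ for $t=0$ and $f^{k+1}_1$ for $t=1$. So these formulas fit together to a homotopy $g_\tau:I^n\to A$, $1\le\tau<\infty$. As $k\to\infty$, the right side converges in $\cC(I^n\times I,G)$ to $f_1f_t^{-1}f_t=g$. Hence the homotopy extends continuously to $\tau=\infty$ by $g_\infty=g$.

By compactness there is a finite $\tau_0$ with $g_\tau(I^n)\subset U$ for all $\tau\ge\tau_0$. Thus $g$ is homotopic, through maps $(I^n,\partial I^n)\to(U,U\cap A)$, to the map $g_{\tau_0}$ into $U\cap A$. As $n$ and $g$ were arbitrary, $U\cap A\subset U$ is a weak homotopy equivalence. Now apply Proposition \ref{tor}.
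\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
The group $\cG$ is a connected ANR, so it suffices to check the hypothesis of Lemma \ref{group}. Let $f:I^n\times I\to\cG$ be a map with $f(I^n\times\{0\})=\{{\rm id}\}$. Fix a metric $d$ on $M$, a compact subpolyhedron $C\supset X$ and a number $\varepsilon>0$.

Choose a compact PL 2-submanifold $N\subset M$ such that $U={\rm Int}_M N$ contains the compact set $\bigcup_z f(z)(C)$. The restrictions $f(z)|_C$ form a homotopy $I^n\times I\to\cE_X(C,U)_0$, which starts from the constant map at the inclusion. By Proposition \ref{surf}(2) it lifts to a map
\[ \tilde f:I^n\times I\to\cH_{X\cup(M\setminus U)}(M)_0\subset\cG,\qquad \tilde f(z)|_C=f(z)|_C . \]
Restriction to $N$ identifies $\cH_{X\cup(M\setminus U)}(M)$ with $\cH_{X\cup{\rm Fr}_M N}(N)$. By Proposition \ref{surf}(3), this group has an absorbing homotopy $\varphi_t$ into its PL subgroup. The homotopy preserves the identity component, so $f'=\varphi_t\circ\tilde f$ takes values in $\cK$ for $t>0$. If $t$ is small enough, then by compactness
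\[ d\big(f'(z)(x),f(z)(x)\big)<\varepsilon\qquad(z\in I^n\times I,\ x\in C). \]
Letting $C$ exhaust $M$ and $\varepsilon$ tend to $0$, we obtain maps into $\cK$ which converge to $f$.
\end{proof}

\begin{example}
The following example, taken from \cite[Example 3.1]{Ya4}, shows why we approximate the null-homotopy of $g$ and not only $g$. Let $M=\Sph^1\times[0,\infty)$ and $X=\partial M$. A Dehn twist far out in $M$ is close to the identity, but no isotopy rel $X$ supported in a compact set joins it to the identity. So two good approximations of $g$ need not be joined by such an isotopy. In \eqref{key} each approximation $f^k_1$ comes with its own null-homotopy, and these null-homotopies supply the path from $f^k_1$ to $f^{k+1}_1$.
\end{example}

\section{Class property and stability}

Fix a triangulation of $M$. Sending its $j$th vertex to $(j,j^2,\dots,j^5)$ and extending linearly, we realize $M$ as a closed subpolyhedron of $\R^5$. The 2-simplices $T_1,T_2,\dots$ form an infinite, locally finite cover of $M$.

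\subsection{Class property}

\begin{proposition}\label{class}
There is a closed embedding $h:\cG\to s^\infty$ with $h^{-1}(\sigma^\infty)=\cP$ and $h^{-1}(\sigma^\infty_f)=\cK$.
\end{proposition}

\begin{proof}
The map $f\mapsto(f,f^{-1})$ embeds the homeomorphism group of $M$ onto the closed subset $\{(u,v):uv=vu={\rm id}\}$ of $\cC(M,M)^2$, and $\cG$ is closed in that group. Restriction to the triangles embeds $\cC(M,M)^2$ as a closed subset of $\prod_k\cC(T_k,\R^{10})$, because $M$ is closed in $\R^5$ and agreement on the intersections $T_j\cap T_k$ is a closed condition.

By Proposition \ref{geo} there are homeomorphisms of pairs
\[ \theta_k:\big(\cC(T_k,\R^{10}),\cC^{\rm PL}(T_k,\R^{10})\big)\to(s,\sigma). \]
After a translation by an element of $\sigma$, we may assume that $\theta_k$ sends the map $x\mapsto(x,x)$ to $0$. Then
\[ h(f)=\Big(\theta_k\big(f|_{T_k},f^{-1}|_{T_k}\big)\Big)_{k\in\N} \]
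is a closed embedding of $\cG$ into $s^\infty$. All rows of $h(f)$ lie in $\sigma$ exactly when $f$ is PL. The $k$th row vanishes exactly when $f$ is the identity on $T_k$, so almost all rows vanish exactly when $f$ has compact support.
\end{proof}

\subsection{Stability property}

\begin{proposition}\label{stable}
$(\cG,\cP,\cK)\times\bE\cong(\cG,\cP,\cK)$.
\end{proposition}

We first assign to each arc a midpoint that does not depend on its parametrization. Let $J=[-1,1]$.

\begin{lemma}\label{mid}
There is a continuous function $m$, from the space of embeddings $J\to\R^5$ to $(-1,1)$, such that
\begin{itemize}
\item[(i)] $m(\gamma\lambda)=\lambda^{-1}(m(\gamma))$ for every increasing homeomorphism $\lambda$ of $J$;
\item[(ii)] $m(\gamma)=0$ if $\gamma$ is affine.
\end{itemize}
\end{lemma}

\begin{proof}
For a nonempty compact set $L\subset\R^5$ put
\[ w(L)=\int_{\R^5}e^{-{\rm dist}(y,L)}\,dy\in(0,\infty). \]
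This quantity is invariant under isometries of $\R^5$ and strictly increasing with respect to inclusion. It is also continuous, since $w(L)\le e^\delta w(L')$ when $L$ and $L'$ have Hausdorff distance $\delta$. (Up to an additive constant, $w$ is a Whitney map \cite{Wh}.) Therefore
\[ D(\gamma,t)=w(\gamma([-1,t]))-w(\gamma([t,1])) \]
is jointly continuous, strictly increasing in $t$, negative at $t=-1$ and positive at $t=1$. Let $m(\gamma)$ be the unique zero of $D(\gamma,\cdot)$. The sets $\{m<t\}=\{D(\cdot,t)>0\}$ and $\{m>t\}=\{D(\cdot,t)<0\}$ are open, so $m$ is continuous.

Property (i) follows from $D(\gamma\lambda,t)=D(\gamma,\lambda(t))$. If $\gamma$ is affine, the reflection of $\R^5$ in the point $\gamma(0)$ exchanges $\gamma([-1,0])$ and $\gamma([0,1])$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
We replace $\R$ by $(-1,1)$ in the definition of $\bE$; this does not change its topological type. Let $B=\{(x,y)\in\R^2:|x|+|y|\le1\}$, and identify $J$ with the diagonal $J\times\{0\}$ of $B$. For $t\in(-1,1)$, the formula
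\[ \lambda_t(x,y)=\big(x+t(1-|x|-|y|),\,y\big) \]
defines a PL homeomorphism of $B$ which fixes $\partial B$. It restricts to an increasing homeomorphism of $J$ sending $0$ to $t$, and $\lambda_0={\rm id}$.

Let $T'_1,T'_2,\dots$ be the infinitely many 2-simplices that miss $X$. Choose affine embeddings $\beta_k:B\to{\rm Int}\,T'_k$ and put
\[ \alpha_{k,i}(z)=\beta_k\big(2^{-i-2}z+(2^{-i},0)\big)\qquad(z\in B,\ k,i\in\N). \]
The quadrilaterals $B_{k,i}=\alpha_{k,i}(B)$ are pairwise disjoint. For fixed $k$ they shrink to the point $\beta_k(0,0)$, and their diagonals $\alpha_{k,i}(J)$ lie on the segment $\beta_k([0,1]\times\{0\})$. We define two maps of triples
\[ \Lambda:\bE\to(\cG,\cP,\cK),\qquad F:(\cG,\cP,\cK)\to\bE . \]

For $\bt=(t_{k,i})\in s^\infty$, let $\Lambda(\bt)$ equal $\alpha_{k,i}\lambda_{t_{k,i}}\alpha_{k,i}^{-1}$ on each $B_{k,i}$ and the identity elsewhere. A compact subset of $M$ meets only finitely many $B_{k,i}$ whose diameter exceeds a given positive number. Hence $\Lambda(\bt)$ is a homeomorphism, and it depends continuously on $\bt$. It lies in $\cG$ because $s^\infty$ is connected and $\Lambda(0)={\rm id}$. If $\bt\in\sigma^\infty$, it moves only finitely many quadrilaterals in each triangle, so it is PL. If $\bt\in\sigma^\infty_f$, it also has compact support.

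For $f\in\cG$, let $F(f)$ be the array with entries $m(f\alpha_{k,i}|_J)$. The map $F$ is continuous by Lemma \ref{mid}. If $f$ is PL, then for each $k$ the path $x\mapsto f\beta_k(x,0)$ is affine on some interval $[0,\delta_k]$ with $\delta_k>0$. So $f\alpha_{k,i}|_J$ is affine for all large $i$, and $F(f)\in\sigma^\infty$ by Lemma \ref{mid}(ii). If $f$ also has compact support, it is the identity on almost all $T'_k$, so $F(f)\in\sigma^\infty_f$.

Since $f\Lambda(\bt)\alpha_{k,i}=f\alpha_{k,i}\lambda_{t_{k,i}}$ and $\lambda_t(0)=t$, Lemma \ref{mid}(i) shows that
\[ F(f\Lambda(\bt))=0\iff F(f)=\bt . \]
Put $\cZ=F^{-1}(0)$. By this equivalence, the maps
\[ f\mapsto\big(f\Lambda(F(f)),\,F(f)\big),\qquad (g,\bt)\mapsto g\Lambda(\bt)^{-1} \]
are mutually inverse homeomorphisms between $\cG$ and $\cZ\times s^\infty$. As $F$ and $\Lambda$ are maps of triples and $\cP$ and $\cK$ are groups, they give
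\[ (\cG,\cP,\cK)\cong(\cZ,\cZ\cap\cP,\cZ\cap\cK)\times\bE . \]
The proposition now follows from $\bE\times\bE\cong\bE$.
\end{proof}

\section{A problem}

Proposition \ref{absorb} is also the absorption property used for the groups of Lipschitz homeomorphisms in \cite[Theorems 1.2 and 1.3]{Ya4}. We have not reproved the other parts of those theorems.

The deepest fact about noncompact 2-manifolds that we quote is Proposition \ref{surf}(1). Its proof in \cite{Ya3} uses the homotopy types of the homeomorphism groups of compact surfaces and a theorem on relative isotopies. For the first assertion of Theorem \ref{main} only the ANR property is needed.

\begin{problem}
Can the ANR property of $\cH_X(M)_0$ be deduced from the compact case by an argument as direct as that of Section 3?
\end{problem}

\end{document}
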